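\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\NA}{\overline{\operatorname{NA}}}
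\newcommand{\rk}{\operatorname{rk}}

\title[Sarkisov Program for K\"ahler Varieties]{Sarkisov Program for Generalized Pairs on K\"ahler Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we establish the Sarkisov program for compact K\"ahler varieties of arbitrary dimension, both for terminal Mori fiber spaces and for generalized klt pairs with a transcendental nef part. We factor bimeromorphic maps between Mori fiber spaces into Sarkisov links, determine all the relations among these links, and prove that the complex of Fano fibrations is contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this article we study how the Mori fiber spaces in a bimeromorphic class of compact K\"ahler varieties are related to one another. The Sarkisov program asks for a factorization of any map between two of them into elementary pieces, called Sarkisov links. For projective varieties this was achieved by Corti in dimension $3$ \cite{Cor95} (see \cite{BM97} for pairs), and by Hacon and M\textsuperscript{c}Kernan in all dimensions \cite{HM13} (see also \cite{SC11}, and \cite{Liu21} for generalized pairs). The relations among the links were described in \cite{Kal13}, \cite{BLZ21}, and the higher relations in \cite{He23a}. These results are basic tools in the study of birational rigidity and of Cremona groups.

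K\"ahler Mori fiber spaces were constructed for $3$-folds in \cite{HP15}, and they are now known to exist in every dimension by the work of Ou \cite{Ou25} and of Hacon and Xie \cite{HX26}. The K\"ahler Sarkisov program was recently established in dimension $3$ by Das and Mascharak \cite{DM26}. Their proof follows \cite{BM97} and uses the fact that a non-projective Mori fiber space of dimension $3$ has a surface as its base; in particular, links of type IV do not arise. To our knowledge the problem was open in every dimension $\geq 4$, and the relations had not been determined outside of the projective case.

The proof in \cite{HM13} reads the links off the pseudo-effective boundary of a polytope of adjoint divisors, built from ample divisors. A K\"ahler manifold $W$ may have no divisors at all, but the generalized pairs introduced in \cite{DHY23} allow one to add any K\"ahler class to $K_W$. We take the whole K\"ahler cone of $W$ as the parameter space. Its convexity lets us:
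\begin{enumerate}
\item obtain a factorization into links by moving along a segment (Theorem \ref{t-factor});
\item control the quasi-effective threshold along this factorization (Theorem \ref{t-factor});
\item find all relations and higher relations (Theorem \ref{t-homotopy}).
\end{enumerate}

A \emph{terminal Mori fiber space} is a contraction $X\to S$ of normal compact K\"ahler varieties, where $X$ is terminal and $\Q$-factorial, $\dim S<\dim X$, $-K_X$ is ample over $S$, and $\rho(X/S)=1$. Here both $\rho$ and $\Q$-factoriality are taken with respect to $H^{1,1}_{\rm BC}$; see Definition \ref{d-qfac}. This form of $\Q$-factoriality holds for manifolds and for every variety obtained from one by the MMP. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $X\to S$ and $\phi':X'\to S'$ be terminal Mori fiber spaces of any dimension. Then every bimeromorphic map $X\bir X'$ is, up to isomorphisms of Mori fiber spaces, a composition of finitely many Sarkisov links between compact K\"ahler varieties.

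Moreover, let $\eta=-K_{X'}+\phi'^*\gamma'$ be a K\"ahler class with $\gamma'$ K\"ahler on $S'$. Then the links can be chosen so that the quasi-effective threshold of $\eta$ never increases.
\end{theorem}

Recall that the quasi-effective threshold of $\eta$ on a Mori fiber space is the number $\mu$ such that the transform of $\eta$ is equivalent to $-\mu K$ over the base. For projective varieties, factorizations with decreasing Sarkisov degree were obtained in \cite{He23b}. We do not address the termination of the untwisting algorithm of \cite{Cor95} when its choices are made arbitrarily.

We also prove the version for generalized pairs.

\begin{theorem}\label{thm:pairs}
Let $(Z,B+\bbeta)$ be a compact K\"ahler generalized klt pair, where $Z$ is smooth or, more generally, fully $\Q$-factorial. Then any two Mori fiber spaces obtained by running a $(K_Z+B+\bbeta_Z)$-MMP are connected by finitely many Sarkisov links of generalized klt pairs with nef part $\bbeta$.
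\end{theorem}

To describe the relations we use \emph{terminal Fano fibrations}. These are contractions $Y\to T$ of normal compact K\"ahler varieties such that $Y$ is terminal (not necessarily $\Q$-factorial), $\dim T<\dim Y$, and $-K_Y$ is ample over $T$. They are the K\"ahler counterpart of the central models of \cite{SC11}, \cite{He23a}, and of the rank $r$ fibrations of \cite{BLZ21}. Each of them has a rank. Those of rank $1$ are the Mori fiber spaces, those of rank $2$ define the Sarkisov links, and each one of rank $3$ defines a closed chain of links, called an \emph{elementary relation}.

\begin{theorem}\label{thm:relations}
Every relation among Sarkisov links of terminal Mori fiber spaces is a consequence of the elementary relations and of the trivial relations $\chi^{-1}\circ\chi={\rm id}$.
\end{theorem}

In fact we obtain the analog of the main theorem of \cite{He23a}.

\begin{theorem}\label{thm:contractible}
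Let $M$ be a uniruled compact K\"ahler manifold. Then the poset of terminal Fano fibrations $Y\to T$, marked by a bimeromorphic map $M\bir Y$, has contractible order complex.
\end{theorem}

All of these statements come from the following description of the K\"ahler cone (see Theorem \ref{t-fan} for a more precise version).

\begin{theorem}\label{thm:cone}
Let $W$ be a uniruled compact K\"ahler manifold. Then the K\"ahler cone of $W$ has a locally finite decomposition into relatively open convex cones indexed by terminal Fano fibrations bimeromorphic to $W$. A fibration of rank $r$ corresponds to a cone of codimension $r-1$. In particular, the chambers correspond to Mori fiber spaces and the walls to Sarkisov links.
\end{theorem}

What we need from the K\"ahler MMP is collected in Theorem \ref{t-HX}, which is taken from \cite{HX26}.

The article is arranged as follows. Section \ref{s-prelim} fixes the notation and introduces Fano fibrations for generalized pairs. The main work is done in Section \ref{s-main}: Theorem \ref{thm:cone} is proved in Subsections \ref{ss-geography} and \ref{ss-links}, Theorems \ref{thm:main} and \ref{thm:pairs} in Subsection \ref{ss-factor}, and Theorems \ref{thm:relations} and \ref{thm:contractible} in Subsection \ref{ss-relations}. Appendix \ref{s-app} contains two lemmas about convex cones.

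\section{Preliminaries}\label{s-prelim}
A \emph{variety} is a normal irreducible compact K\"ahler space. A \emph{resolution} is a bimeromorphic morphism from a compact K\"ahler manifold. A \emph{contraction} is a surjective morphism with connected fibers. A \emph{bimeromorphic contraction} is a bimeromorphic map whose inverse contracts no divisor; it is \emph{small} if it contracts no divisor either.

We write $N^1(Y)=H^{1,1}_{\rm BC}(Y,\R)$, we denote the K\"ahler cone by $\K(Y)$, and we denote by $\NA(Y)$ the closed cone of classes of positive closed currents of bidimension $(1,1)$; see \cite[\S3]{HP16}. Let $g:Y\to T$ be a contraction. Then $g^*:N^1(T)\to N^1(Y)$ is injective, because $N^1$ is the first cohomology of the sheaf of pluriharmonic functions and $g$ pushes this sheaf on $Y$ forward to the one on $T$. We put
\[\rho(Y/T):=\dim N^1(Y)-\dim N^1(T).\]
If $\rho(Y/T)=0$, then the K\"ahler classes of $Y$ are pullbacks, and so $g$ is an isomorphism. A class $\delta\in N^1(Y)$ is \emph{K\"ahler over $T$} if $\delta+g^*\gamma$ is K\"ahler for some $\gamma\in\K(T)$.

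We will often use the negativity lemma \cite[Lemma 1.3]{Wan21}: if $q:W\to Y$ is a resolution and $E$ is an $\R$-divisor such that $-E$ is $q$-nef and $q_*E\geq0$, then $E\geq 0$.

\begin{lemma}\label{l-rigid}
Let $g_i:Y\to T_i$ be contractions and $\gamma_i\in\K(T_i)$ for $i=1,2$. If $g_1^*\gamma_1-c\,g_2^*\gamma_2$ is nef for some $c>0$, then $g_2$ factors through $g_1$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is smooth, with a K\"ahler class $\omega$. If $Z$ is a component of dimension $d>0$ of a fiber of $g_1$, then $g_2^*\gamma_2\cdot\omega^{d-1}\cdot Z\leq 0$, and hence $g_2(Z)$ is a point. Thus $g_2$ is constant on the fibers of $g_1$, and the lemma follows as $T_1$ is normal.
\end{proof}

\begin{lemma}\label{l-test}
Let $g:Y\to T$ be a contraction with $d=\dim Y-\dim T>0$, and $q:W\to Y$ a resolution. Fix $\eta\in\K(Y)$ and $\gamma\in\K(T)$, and put $\Gamma:=(q^*\eta)^{d-1}\cdot(q^*g^*\gamma)^{\dim T}$. Then
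\begin{enumerate}
\item $\Gamma$ is non-negative on pseudo-effective classes and positive on big classes,
\item $\Gamma$ vanishes on $q$-exceptional divisors and on $q^*g^*N^1(T)$, and
\item $q^*\delta\cdot\Gamma>0$ if $\delta$ is K\"ahler over $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\Gamma$ is represented by a product of semipositive $(1,1)$-forms which is non-zero at a general point. This gives (1). Part (2) holds for dimension reasons, and (3) follows from (1) and (2).
\end{proof}

\subsection{$\Q$-factorial Varieties}
Recall that $Y$ is \emph{strongly $\Q$-factorial} if every reflexive sheaf of rank $1$ has an invertible reflexive power.

\begin{definition}\label{d-qfac}
A variety $Y$ is \emph{fully $\Q$-factorial} if it is strongly $\Q$-factorial and, for a resolution $q:W\to Y$, the space $N^1(W)$ is spanned by $q^*N^1(Y)$ and the $q$-exceptional divisors.
\end{definition}

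By the negativity lemma the exceptional divisors are linearly independent modulo $q^*N^1(Y)$. A manifold satisfies the above condition for every resolution, and so the choice of $q$ is irrelevant.

Let $f:W\bir Y$ be a bimeromorphic contraction from a manifold, and let $p:W'\to W$, $q:W'\to Y$ be a common resolution. For $\delta\in N^1(Y)$ we put $f^*\delta:=p_*q^*\delta$. If $Y$ is fully $\Q$-factorial, then each $\alpha\in N^1(W)$ can be written uniquely as
\begin{equation}\label{e-push}
p^*\alpha=q^*f_*\alpha+E(\alpha),
\end{equation}
where $f_*\alpha\in N^1(Y)$ and $E(\alpha)$ is a $q$-exceptional $\R$-divisor, both linear in $\alpha$. We also write $\alpha_Y=f_*\alpha$. If $\alpha$ is nef, then $E(\alpha)\leq0$ by the negativity lemma.

\begin{remark}
In the literature the second condition of Definition \ref{d-qfac} is deduced from the first for klt varieties (see \cite[Lemma 2.32]{DH20} and its use in \cite[\S2.3]{DHY23}). We do not rely on this implication. Lemma \ref{l-qfac} verifies the condition directly for the varieties produced by the MMP.
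\end{remark}

\subsection{The MMP for Generalized Pairs}
We use generalized pairs $(Y,B+\bbeta)$ and their discrepancies as defined in \cite[Definitions 2.7 and 2.9]{DHY23}, and we abbreviate generalized klt to gklt. Thus $\bbeta$ is determined by a nef class on some resolution, and the \emph{adjoint class} $K_Y+B+\bbeta_Y$ lies in $N^1(Y)$. A K\"ahler class $\omega$ on a bimeromorphic variety defines a nef part $\bar\omega$. By \cite[Theorem 2.19]{DHY23}, gklt singularities are rational.

\begin{theorem}[{\cite[Theorems 1.3, 1.4 and 1.5]{HX26}}]\label{t-HX}
Let $(Y,B+\bbeta)$ be a compact K\"ahler gklt pair of dimension $n$ with adjoint class $\alpha$. Then the following hold:
\begin{enumerate}
\item Every $\alpha$-negative extremal ray of $\NA(Y)$ is spanned by a rational curve $C$ with $-\alpha\cdot C\leq 2n$.
\item If $\alpha$ is nef and $B+\bbeta_Y$ is modified big, then $\alpha=g^*\gamma$ for a contraction $g:Y\to T$ and a class $\gamma\in\K(T)$.
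\item If $Y$ is strongly $\Q$-factorial and $B+\bbeta_Y$ is big, then there is a finite $\alpha$-MMP which ends either with a variety on which $\alpha$ is nef or with a Mori fiber space.
\end{enumerate}
\end{theorem}

Part (1) is due to \cite{HP24} and \cite{HLX26}. Each step of an MMP comes from the contraction $Y\to Z$ of an $\alpha$-negative extremal ray of $\NA(Y)$, where $Z$ is K\"ahler and $\rho(Y/Z)=1$. Flips and divisorial contractions preserve the K\"ahler, gklt and strongly $\Q$-factorial conditions. They do not decrease discrepancies, and they increase the discrepancy of a contracted divisor.

\begin{lemma}\label{l-qfac}
Flips and divisorial contractions preserve full $\Q$-factoriality.
\end{lemma}
\begin{proof}
Let $h:Y\to Z$ be the contraction of the extremal ray, where $Y$ is fully $\Q$-factorial. If $h$ contracts a divisor $D$, then $N^1(Y)=h^*N^1(Z)\oplus\R D$, and the claim for $Z$ follows. Otherwise $N^1(Y)=h^*N^1(Z)\oplus\R\alpha$. On a common resolution of $Y$ and the flip $Y^+$, the pullbacks of $\alpha$ and of the adjoint class of $Y^+$ differ by an exceptional divisor, and the claim for $Y^+$ follows.
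\end{proof}

\subsection{Fano Fibrations}\label{ss-fano}
Fix a compact K\"ahler manifold $M$ of dimension $n$. A \emph{model} is a variety $Y$ with a bimeromorphic map $M\bir Y$. Maps between models are always those induced by these markings, and two models are identified if the induced map is an isomorphism.

We also fix a nef part $\bbeta$ and, following \cite{BM97}, a function $\theta$ from the set of prime divisors over $M$ to $[0,1)$. We assume that $\theta$ has finite support. For Theorem \ref{thm:main} one may take $\theta=0$ and $\bbeta=0$ throughout. On a model $Y$ we put $B_Y:=\sum_{D\subset Y}\theta(D)D$.

A smooth model $W$ is \emph{admissible} if $\bbeta$ descends to $W$, all the divisors with $\theta(D)>0$ lie on $W$, and $B_W$ has smooth support. Any finite set of models is dominated by an admissible one. We put
\[\kappa_W:=K_W+B_W+\bbeta_W\in N^1(W).\]
If $p:W'\to W$ is a morphism of admissible models, then by \cite[Corollary 2.31]{KM98}
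\begin{equation}\label{e-adm}
\kappa_{W'}=p^*\kappa_W+E_p,
\end{equation}
where $E_p\geq0$ and its components are exactly the $p$-exceptional divisors.

\begin{definition}\label{d-fano}
\begin{enumerate}
\item A model $Y$ is \emph{$\theta$-terminal} if for an admissible model $q:W\to Y$ we have $\kappa_W=q^*\kappa_Y+E$, where $\kappa_Y\in N^1(Y)$, $E\geq0$, and the components of $E$ are exactly the $q$-exceptional divisors.
\item A \emph{Fano fibration} $\F=(Y/T)$ is a contraction $Y\to T$ such that $Y$ is a $\theta$-terminal model, $\dim T<n$, and $-\kappa_Y$ is K\"ahler over $T$. It is a \emph{Mori fiber space} if moreover $Y$ is fully $\Q$-factorial and $\rho(Y/T)=1$.
\item We write $(Y'/T')\preceq(Y/T)$ if $Y\bir Y'$ is a bimeromorphic contraction and the map $Y'\bir T$ factors through a morphism $T'\to T$.
\end{enumerate}
\end{definition}

By \eqref{e-adm}, condition (1) does not depend on $W$. It says that $(Y,B_Y+\bbeta)$ is a generalized pair, with adjoint class $\kappa_Y$, in which every exceptional divisor $D$ has discrepancy $>-\theta(D)$. In particular, this pair is gklt. We denote the set of Fano fibrations by $\PP$. The next lemma shows that $\preceq$ is a partial order on $\PP$.

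\begin{lemma}\label{l-small}
Let $g:Y\to T$ and $g':Y'\to T$ be Fano fibrations such that $Y\bir Y'$ is a small map over $T$. Then it is an isomorphism.
\end{lemma}
\begin{proof}
On an admissible model dominating both, write $q^*\kappa_Y+E=q'^*\kappa_{Y'}+E'$. The divisor $E-E'$ is exceptional for both $q$ and $q'$. Since $-\kappa_{Y'}$ is K\"ahler over $T$, the divisor $E'-E$ is $q$-nef, and so $E\geq E'$. By symmetry $E=E'$. Thus, for a sufficiently large $\gamma\in\K(T)$, the K\"ahler classes $-\kappa_Y+g^*\gamma$ and $-\kappa_{Y'}+g'^*\gamma$ have the same pullback. We conclude by Lemma \ref{l-rigid}.
\end{proof}

\begin{remark}\label{r-classical}
If $\theta=0$ and $\bbeta=0$, then $\PP$ is the set of terminal Fano fibrations of the introduction. The only point to check is that $K_Y$ is $\Q$-Cartier in Definition \ref{d-fano}(1). The divisor $E$ is rational, as it is the unique $q$-exceptional $\R$-divisor such that $K_W-E$ is trivial on all contracted curves. The Chern class of a Cartier multiple of $K_W-E$ is torsion on each fiber of $q$, and hence on $q^{-1}(V)$ for a small Stein neighborhood $V$ of any given point. Since $Y$ has rational singularities, $H^1(q^{-1}(V),\mathcal O)=0$. So a further multiple is trivial on $q^{-1}(V)$, as required.
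\end{remark}

\section{The K\"ahler Sarkisov Program}\label{s-main}
We keep the notation of Subsection \ref{ss-fano}. Given an admissible model $W$, we write $\kappa=\kappa_W$ and
\[U:=\kappa+\K(W)\subset N^1(W).\]
Each $\alpha=\kappa+\omega\in U$ is the adjoint class of the gklt pair $(W,B_W+\bbeta+\bar\omega)$, whose boundary is big.

\subsection{Perturbation of Adjoint Classes}
Let $f:W\bir Y$ be a bimeromorphic contraction with exceptional divisors $D_1,\dots,D_e$, and let $g:Y\to T$ be a contraction. We define
\[C(Y/T):=\Big\{f^*g^*\gamma+\sum c_iD_i\;:\;\gamma\in\K(T),\ c_i>0\Big\}.\]
This convex cone is open in its span $L(Y/T):=f^*g^*N^1(T)+\sum\R D_i$. Below, $p:W'\to W$ and $q:W'\to Y$ denote an admissible common resolution. Note that every $p$-exceptional divisor is $q$-exceptional.

\begin{lemma}\label{l-cell}
We have $\dim L(Y/T)=\dim N^1(T)+e$. Moreover, if $\alpha=f^*g^*\gamma+\sum c_iD_i\in C(Y/T)$, then the following hold:
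\begin{enumerate}
\item $p^*\alpha=q^*g^*\gamma+E$, where $E\geq0$ is $q$-exceptional and $p_*E=\sum c_iD_i$. The class $\alpha$ is pseudo-effective, and it is big if and only if $\dim T=n$.
\item If $p^*\alpha=P+E'$ with $P$ nef and $E'\geq0$, then $E\leq E'$.
\item If also $\alpha\in C(Y'/T')$, then $Y\bir Y'$ is small and induces an isomorphism $T\cong T'$. In particular, $C(Y/T)=C(Y'/T')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $\gamma\in N^1(T)$ and $c_i\in\R$ we have $p^*f^*g^*\gamma=q^*g^*\gamma+G$ with $G$ a $p$-exceptional divisor, and $E:=G+p^*\sum c_iD_i$ is $q$-exceptional. If $q^*g^*\gamma+E=0$, then $E=0$ by the negativity lemma, so that $c_i=0$ and $\gamma=0$. This gives the dimension of $L(Y/T)$.

(1) If $\gamma$ is K\"ahler, then $G\geq0$ by the negativity lemma. If $\dim T=n$, then $q^*g^*\gamma$ is big. Otherwise $\alpha$ is not big by Lemma \ref{l-test}.

(2) The divisor $E-E'\equiv P-q^*g^*\gamma$ is $q$-nef and $q_*(E'-E)\geq0$, so the negativity lemma applies.

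(3) By (2), the two decompositions of $p^*\alpha$ have the same divisorial part. Hence $W\bir Y$ and $W\bir Y'$ contract the same divisors, and $T\cong T'$ by Lemma \ref{l-rigid}.
\end{proof}

\begin{lemma}\label{l-good}
Let $\alpha_0\in U$ be pseudo-effective. Then $\alpha_0\in C(Y/T)$ for some fully $\Q$-factorial $Y$. For any such $Y$ the following hold:
\begin{enumerate}
\item $Y$ is $\theta$-terminal.
\item For all $\alpha=\kappa+\omega$ close to $\alpha_0$, the pair $(Y,B_Y+\bbeta+\bar\omega)$ is gklt with big boundary and adjoint class $f_*\alpha$, and $p_*E(\alpha)$ has a positive coefficient along every $f$-exceptional divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
Run an $\alpha_0$-MMP as in Theorem \ref{t-HX}(3). By Lemma \ref{l-test} it cannot end with a Mori fiber space. By Theorem \ref{t-HX}(2) it ends with $f:W\bir Y$ such that $f_*\alpha_0=g^*\gamma$, where $g:Y\to T$ is a contraction and $\gamma$ is K\"ahler. The discrepancies of the contracted divisors have increased, so $\alpha_0\in C(Y/T)$. By Lemma \ref{l-qfac}, $Y$ is fully $\Q$-factorial.

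Now take any such $Y$. By \eqref{e-push} and \eqref{e-adm},
\[\kappa_{W'}+p^*\omega=q^*f_*\alpha+E(\alpha)+E_p .\]
For $\alpha=\alpha_0$, Lemma \ref{l-cell}(1) shows that $E(\alpha)+E_p$ has a positive coefficient along every $q$-exceptional divisor. This remains true for nearby $\alpha$. Since $(W',B_{W'})$ is klt and $\omega_Y$ is the pushforward of a K\"ahler class, (2) follows. Finally, $\kappa_{W'}=q^*f_*\kappa+E(\alpha)+E_p-E(\omega)$ and $E(\omega)\leq0$, which gives (1).
\end{proof}

The next proposition describes all classes near $\alpha_0$ in terms of the MMP over $T$. The argument is the usual one behind the finiteness of models (compare \cite[\S7]{BCHM10} and \cite[Theorem 3.17]{DHY23}), and it does not require $\alpha_0$ to be big.

\begin{proposition}\label{p-local}
Let $\alpha_0\in U\cap C(Y_0/T)$, where $Y_0$ is fully $\Q$-factorial. Then $\alpha_0$ has a convex open neighborhood $\N\subset U$ with the following property. Let $\alpha\in\N$, and put $\alpha_t:=\alpha_0+t(\alpha-\alpha_0)$ for $0<t\leq 1$. Then either none of the $\alpha_t$ is pseudo-effective, or there are
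\begin{enumerate}
\item a finite sequence $Y_0\bir Y_1$ of $\alpha$-negative flips and divisorial contractions over $T$, and
\item a contraction $Y_1\to T_1$ over $T$,
\end{enumerate}
such that $\alpha_t\in C(Y_1/T_1)$ for all $0<t\leq1$.
\end{proposition}
\begin{proof}
Let $f:W\bir Y_0$ and $g:Y_0\to T$ be the given maps, and write $f_*\alpha_0=g^*\gamma$. The volumes of the curves on $T$ are bounded below by a positive constant. So there is $\lambda>0$ with $\lambda\gamma\cdot C>2n$ for every curve $C\subset T$. Let $\N'\subset U$ be a convex open neighborhood of $\alpha_0$ on which Lemma \ref{l-good}(2) holds, and put
\[s:=\frac1{\lambda+2},\qquad\N:=\alpha_0+s(\N'-\alpha_0).\]
For $\alpha=\alpha_0+s(\alpha'-\alpha_0)$ with $\alpha'\in\N'$ we have
\begin{equation}\label{e-alphat}
\alpha_t=st(\alpha'+\lambda_t\alpha_0),\qquad\text{where }\lambda_t:=\frac1{st}-1>\lambda .
\end{equation}
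For $\nu\geq0$ the class $\delta_\nu:=f_*\alpha'+\nu g^*\gamma$ is the adjoint class of a gklt pair on $Y_0$ with big boundary. We run a $\delta_\lambda$-MMP as in Theorem \ref{t-HX}(3).

\begin{claim}
Every contraction in this MMP is over $T$.
\end{claim}
\begin{proof}
Suppose that we have reached $g':Y'\to T$ by steps over $T$. These are also steps of a $\delta_0$-MMP, so the pair with adjoint class $\delta_0$ is gklt on $Y'$. Let $R$ be the next extremal ray and $Y'\to Z$ its contraction. As $g'^*\gamma$ is nef, $R$ is $\delta_0$-negative. By Theorem \ref{t-HX}(1) it is spanned by a curve $C$ with $\delta_0\cdot C\geq-2n$. If $g'(C)$ were a curve, we would get $\delta_\lambda\cdot C>0$. Hence $g'^*\gamma\cdot R=0$. Since $\rho(Y'/Z)=1$, the class $g'^*\gamma$ is pulled back from $Z$, and Lemma \ref{l-rigid} gives a morphism $Z\to T$.
\end{proof}

In particular, each step is negative for $\alpha'$ and for all $\alpha_t$. Let $g_1:Y_1\to T$ be the last variety of the MMP. If it carries a Mori fiber space $Y_1\to S$ over $T$, then $-(\alpha_t)_{Y_1}$ is K\"ahler over $S$. By \eqref{e-push} and Lemma \ref{l-test}, no $\alpha_t$ is pseudo-effective.

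Otherwise $\delta_\nu$ is nef on $Y_1$ for all $\nu\geq\lambda$. By Theorem \ref{t-HX}(2), it is the pullback of a K\"ahler class under a contraction $h_\nu$. If $\nu,\nu'>\lambda$, then $\delta_\nu-c\,\delta_{\nu'}$ and $\delta_\nu-c\,g_1^*\gamma$ are nef on $Y_1$ for $0<c\ll1$. By Lemma \ref{l-rigid}, all $h_\nu$ with $\nu>\lambda$ are equal to a single contraction $Y_1\to T_1$ over $T$.

Take a common resolution $p,q_0,q_1$ of $W,Y_0,Y_1$. We have $q_0^*\alpha'_{Y_0}=q_1^*\alpha'_{Y_1}+G$, where $G\geq0$ is $q_1$-exceptional and contains the divisors contracted by $Y_0\bir Y_1$. By \eqref{e-alphat},
\[p^*\alpha_t=st\big(q_1^*\delta_{\lambda_t}+E(\alpha')+G+\lambda_tE(\alpha_0)\big),\]
where $E(\cdot)$ is taken with respect to $Y_0$. The pushforward to $W$ of the divisor on the right is effective, and its components are exactly the divisors contracted by $W\bir Y_1$. Thus $\alpha_t\in C(Y_1/T_1)$.
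\end{proof}

\subsection{Existence of Fano Fibrations}
We say that a Fano fibration $\F=(Y/T)$ is \emph{defined on $W$} if $W\bir Y$ is a bimeromorphic contraction. In this case we write $C(\F)$ and $L(\F)$ for $C(Y/T)$ and $L(Y/T)$.

\begin{proposition}\label{p-exist}
Let $\alpha\in U$ be pseudo-effective but not big. Then there is a unique Fano fibration $\F=(Y/T)$ defined on $W$ with $\alpha\in C(\F)$. Moreover, there is a small bimeromorphic morphism $Y^q\to Y$ from a fully $\Q$-factorial variety.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemmas \ref{l-cell}(3) and \ref{l-small}.

Write $\alpha=\kappa+\omega$. By Lemma \ref{l-good}, $\alpha\in C(Y_0/T)$ with $Y_0$ fully $\Q$-factorial, and $\dim T<n$ as $\alpha$ is not big. Let $\gamma\in\K(T)$ be the class whose pullback is $\alpha_{Y_0}$. For $0<\eps\ll1$ we apply Proposition \ref{p-local} to the big class $\alpha+\eps\omega$. We obtain $Y_0\bir Y_1$ and contractions $h:Y_1\to Y$, $g:Y\to T$ such that $\alpha+\eps\omega\in C(Y_1/Y)$. By Lemma \ref{l-cell}(1), $h$ is bimeromorphic.

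Let $p,q_0,q_1$ be a common resolution of $W,Y_0,Y_1$. Then $p^*(\alpha+\eps\omega)$ is the sum of a nef class and of the effective $q_0$-exceptional divisor $E(\alpha)$. By Lemma \ref{l-cell}(2), every divisor contracted by $W\bir Y_1$ is already contracted by $W\bir Y_0$. Hence $Y_0\bir Y_1$ is small and $\alpha\in C(Y_1/T)$. On $Y_1$ we have
\[\kappa_{Y_1}+\omega_{Y_1}=h^*g^*\gamma,\qquad \kappa_{Y_1}+(1+\eps)\omega_{Y_1}=h^*\eta\]
for some $\eta\in\K(Y)$. Therefore $\omega_{Y_1}$ is pulled back from $Y$, and
\begin{equation}\label{e-fano}
\kappa_{Y_1}=h^*\big((1+\eps^{-1})g^*\gamma-\eps^{-1}\eta\big).
\end{equation}

\begin{claim}
The morphism $h$ is small.
\end{claim}
\begin{proof}
Suppose that $h$ contracts a prime divisor, and let $D$ be its strict transform on the common resolution. Then $D$ is exceptional for neither $q_1$ nor $p$. Since bimeromorphic morphisms are Moishezon, $D$ is covered by curves contracted by $h\circ q_1$. Write $q_1^*\omega_{Y_1}=p^*\omega+G$, where $G\geq0$ is $q_1$-exceptional. Let $C$ be one of these curves through a general point of $D$. Then $C$ is not contracted by $p$ and is not contained in $G$. Hence $q_1^*\omega_{Y_1}\cdot C>0$, which is impossible as $\omega_{Y_1}$ is pulled back from $Y$.
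\end{proof}

By Lemma \ref{l-good}(1), $Y_1$ is $\theta$-terminal. By the claim and \eqref{e-fano}, so is $Y$, and $-\kappa_Y$ is K\"ahler over $T$. Finally, $C(Y/T)=C(Y_1/T)$ contains $\alpha$, and we may take $Y^q=Y_1$.
\end{proof}

\begin{definition}
The \emph{rank} of a Fano fibration $\F=(Y/T)$ defined on $W$ is
\[\rk\F:=\dim N^1(W)-\dim L(\F)=\dim N^1(W)-e-\dim N^1(T),\]
where $e$ is the number of divisors contracted by $W\bir Y$.
\end{definition}

The rank does not depend on $W$, since passing to a higher model increases $\dim N^1(W)$ and $e$ by the same amount. If $Z\to T$ is fully $\Q$-factorial and $Z\bir Y$ is a small map over $T$, then $\rk\F=\rho(Z/T)$.

The class $\Gamma$ of Lemma \ref{l-test} vanishes on $p^*L(\F)$, while $p^*\kappa\cdot\Gamma=q^*\kappa_Y\cdot\Gamma<0$. So if $\F$ is defined on $W$, then $\kappa$ is not pseudo-effective and $\kappa\notin L(\F)$. In particular, $\rk\F\geq1$.

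\subsection{Geography of Fano Fibrations}\label{ss-geography}
Assume that $\kappa$ is not pseudo-effective. For $\F$ defined on $W$ we put
\[\K_\F:=\{\omega\in\K(W)\;:\;\omega+s\kappa\in C(\F)\text{ for some }s>0\}.\]
Let $\PP_W\subset\PP$ be the set of those $\F$ defined on $W$ for which $\K_\F\neq\emptyset$.

\begin{theorem}\label{t-fan}
With the above notation, the following hold:
\begin{enumerate}
\item $\K(W)$ is the disjoint union of the convex cones $\K_\F$, $\F\in\PP_W$. Each $\K_\F$ is open in the subspace $L(\F)+\R\kappa$, which has codimension $\rk\F-1$.
\item This decomposition is locally finite.
\item If $\F\in\PP_W$ and $\F'\preceq\F$, then $\F'\in\PP_W$ and $\K_\F+\K_{\F'}\subset\K_{\F'}$.
\item For $\F\in\PP_W$, the set $\bigcup_{\F'\preceq\F}\K_{\F'}$ is a neighborhood of $\K_\F$.
\item Every finite subset of $\PP$ is contained in $\PP_W$ for a suitable admissible model $W$, which may be chosen to dominate all the total spaces.
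\end{enumerate}
\end{theorem}
\begin{proof}
For $\omega\in\K(W)$ we define
\begin{equation}\label{e-sigma}
\sigma(\omega):=\max\{s\geq0\;:\;\omega+s\kappa\text{ is pseudo-effective}\}.
\end{equation}
This function is finite, positive and concave, and hence continuous. The class $\omega+s\kappa$ is big for $0\leq s<\sigma(\omega)$, and it is not big for $s=\sigma(\omega)$. Put
\[a(\omega):=\kappa+\omega/\sigma(\omega)\in U.\]
The classes of $C(\F)$ are pseudo-effective and not big. Therefore $\omega\in\K_\F$ if and only if $a(\omega)\in C(\F)$.

(1) The partition is given by Proposition \ref{p-exist}. The rest follows from $\K_\F=\K(W)\cap(C(\F)-\R_{>0}\kappa)$ and $\kappa\notin L(\F)$.

(2) Since $a$ is continuous, it suffices to show that a compact polytope $P\subset U$ meets only finitely many of the cones $C(\F)$. We use induction on $\dim P$; the case of a point follows from Proposition \ref{p-exist}. By compactness we may work near a point $\alpha_0\in P$. We may assume that $\alpha_0$ is pseudo-effective, since the pseudo-effective cone is closed. Let $\N$ be given by Lemma \ref{l-good} and Proposition \ref{p-local}, and let $P'\subset\N$ be the intersection of $P$ with a small cube centered at $\alpha_0$.

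Every point of $P'\setminus\{\alpha_0\}$ has the form $\alpha_t$, where $0<t\leq1$ and $\alpha$ lies on a proper face of $P'$. Suppose that $\alpha_t\in C(\F)$. Then $\alpha_t$ and $\alpha$ lie in one cone $C(Y_1/T_1)$, which equals $C(\F)$ by Lemma \ref{l-cell}(3). So $C(\F)$ meets a proper face of $P'$, and we conclude by induction.

(3) Let $\F=(Y/T)$ and $\F'=(Y'/T')$. Then $\F'$ is defined on $W$, and every divisor contracted by $W\bir Y$ is contracted by $W\bir Y'$. The sum of a K\"ahler class on $T'$ and of the pullback of a K\"ahler class on $T$ is K\"ahler. Hence $C(\F)+C(\F')\subset C(\F')$, which gives the inclusion. Moreover, if $\omega\in\K_\F$ and $\delta\in C(\F')$, then $\omega+\eps\delta\in\K_{\F'}$ for $0<\eps\ll1$. Thus $\F'\in\PP_W$.

(4) Let $\F=(Y/T)$ and $\omega_0\in\K_\F$. Apply Proposition \ref{p-local} to $a(\omega_0)\in C(Y^q/T)$. If $\omega$ is close to $\omega_0$, then $a(\omega)\in C(Y_1/T_1)$, where $Y^q\bir Y_1$ is a bimeromorphic contraction and $Y_1\to T_1$ is over $T$. Let $\F'$ be the Fano fibration with $\omega\in\K_{\F'}$. By Lemma \ref{l-cell}(3), its base is $T_1$ and its total space is related to $Y_1$ by a small map. Hence $\F'\preceq\F$.

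(5) Let $g:Y\to T$ be one of the given fibrations, and let $\eta=-\kappa_Y+g^*\gamma$ be K\"ahler, with $\gamma\in\K(T)$. Choose a resolution $r:\tilde Y\to Y$ with an exceptional divisor $G_1$ such that $-G_1$ is $r$-ample. Then $\tilde\eta:=r^*\eta-\eps_1G_1$ is K\"ahler for $0<\eps_1\ll1$. Let $W$ be any admissible model dominating the finitely many manifolds $\tilde Y$, and denote the morphisms by $\tilde q:W\to\tilde Y$ and $q=r\circ\tilde q$.

Write a K\"ahler class of $W$ as $\omega_W=\tilde q^*\delta-G_2$, where $G_2$ is $\tilde q$-exceptional. Then
\[\tilde q^*\tilde\eta-\eps_2G_2=\tilde q^*(\tilde\eta-\eps_2\delta)+\eps_2\omega_W\]
is K\"ahler for $0<\eps_2\ll1$. It has the form $q^*\eta-G$ with $G$ a $q$-exceptional $\R$-divisor. Therefore $\omega:=q^*\eta-\eps G$ is K\"ahler for all $0<\eps\leq1$. With $E$ as in Definition \ref{d-fano}(1), we get
\[\omega+\kappa_W=q^*g^*\gamma+E-\eps G.\]
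This class lies in $C(Y/T)$ for $0<\eps\ll1$, and so $(Y/T)\in\PP_W$.
\end{proof}

\begin{corollary}\label{c-rank1}
The Fano fibrations of rank $1$ are exactly the Mori fiber spaces.
\end{corollary}
\begin{proof}
A Mori fiber space has rank $\rho(Y/T)=1$. Conversely, let $(Y/T)$ have rank $1$. By Theorem \ref{t-fan}(5) and Proposition \ref{p-exist}, there is a small morphism $Y^q\to Y$ with $Y^q$ fully $\Q$-factorial and $\rho(Y^q/T)=1$. As $\rho(Y/T)\geq1$, we have $\rho(Y^q/Y)=0$, and so $Y^q=Y$.
\end{proof}

By Theorem \ref{t-fan}(1)--(4), the results of Appendix \ref{s-app} apply to the decomposition $\K(W)=\bigcup\K_\F$. We call the cones of codimension $0$ \emph{chambers} and those of codimension $1$ \emph{walls}.

\subsection{Existence of Sarkisov Links}\label{ss-links}
Here flips, flops and divisorial contractions are taken with respect to $\kappa$.

\begin{proposition}\label{p-link}
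Let $\F=(Y/T)$ be a Fano fibration of rank $2$. Then there are exactly two Fano fibrations $\F_i\prec\F$, $i=1,2$. They are Mori fiber spaces $X_i\to S_i$, and they fit in a commutative diagram
\[
\xymatrix@R=11pt{
Y_1\ar@{-->}[rr]\ar[d] && Y_2\ar[d]\\
X_1\ar[d] && X_2\ar[d]\\
S_1\ar[dr] && S_2\ar[dl]\\
& T &
}
\]
Here $\rho(Y_i/T)=2$, and $Y_1\bir Y_2$ is a finite sequence of inverse flips, flops and flips over $T$ between fully $\Q$-factorial $\theta$-terminal models. For each $i$, one of the following holds:
\begin{enumerate}
\item[(a)] $Y_i\to X_i$ is a $\kappa$-negative divisorial contraction and $S_i=T$, or
\item[(b)] $Y_i=X_i$ and $\rho(S_i/T)=1$.
\end{enumerate}
\end{proposition}

We call $X_1\bir X_2$ the \emph{Sarkisov link} defined by $\F$. The cases (a,b), (a,a), (b,a) and (b,b) are the classical types I, II, III and IV.

\begin{proof}
Choose $W$ with $\F\in\PP_W$, and choose $\omega_0\in\K_\F$. By Lemma \ref{l-star}, the fibrations $\F'\preceq\F$ correspond to the origin and the two half-lines of $\R$. This gives $\F_1$ and $\F_2$, whose chambers lie on the two sides of the wall $\K_\F$. They are Mori fiber spaces by Corollary \ref{c-rank1}.

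Fix $i$. Let $\omega\in\K_{\F_i}$ be close to $\omega_0$, and put $\alpha=a(\omega)$. Proposition \ref{p-local} gives an $\alpha$-MMP $Y^q\bir Z_i$ over $T$. By Lemma \ref{l-cell}(3), $\alpha\in C(Z_i/S_i)$ and $Z_i\bir X_i$ is small, so that $\rho(Z_i/S_i)=1$.

We will use the following observation twice. Let $W\bir Z$ be a bimeromorphic contraction with $Z$ fully $\Q$-factorial, and let $Z\to S$ be a contraction with $\dim S<n$. Suppose that $\kappa_Z+\omega'_Z$ is pulled back from $S$ for some $\omega'\in\K(W)$. The pullback of $\omega'_Z$ to a resolution is big, so the class $\Gamma$ of Lemma \ref{l-test} for $Z\to S$ satisfies
\begin{equation}\label{e-neg}
\kappa_Z\cdot\Gamma=-\omega'_Z\cdot\Gamma<0.
\end{equation}

Apply this to $Z_i\to S_i$. As $\rho(Z_i/S_i)=1$, the class $-\kappa_{Z_i}$ is K\"ahler over $S_i$. By Lemma \ref{l-good}(1), $Z_i\to S_i$ is a Fano fibration, and so $Z_i=X_i$ by Lemma \ref{l-small}.

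We have $\rho(Y^q/T)=2$. A flip preserves this number and a divisorial contraction lowers it to $1$. After that no further step is possible, since it would give a variety $Z$ of dimension $n$ with $\rho(Z/T)=0$. Thus the MMP consists of a sequence of $\alpha$-flips $Y^q\bir Y_i$, followed by at most one divisorial contraction $Y_i\to X_i$. If there is such a contraction, then $\rho(X_i/T)=1$ and hence $S_i=T$. If not, then $Y_i=X_i$ and $\rho(S_i/T)=1$.

\begin{claim}
Every step of this MMP is $\kappa$-negative, except that the first one may be a flop.
\end{claim}
\begin{proof}
Let $R$ be the first contracted ray. Since $\kappa_{Y^q}$ is the pullback of $\kappa_Y$, we have $\kappa\cdot R\leq0$. If equality holds, then the curves of $R$ are contracted by the small morphism $Y^q\to Y$, and so the step is a flop.

Now suppose that $Z$ is the result of an $\alpha$-flip of a ray on which $\kappa\leq0$. The flipped curves span an extremal ray $R^+$ with $\kappa\cdot R^+\geq0$ and $\alpha\cdot R^+>0$. Consider the face of $\NA(Z)$ on which all the classes pulled back from $T$ vanish. It has dimension at most $\rho(Z/T)=2$. It contains $R^+$ and the next contracted ray $R'$, which is different from $R^+$ as it is $\alpha$-negative. Hence $R^+$ and $R'$ span this face. Since $a(\omega_0)_Z$ is pulled back from $T$, the face contains a $\kappa$-negative class by \eqref{e-neg}. Therefore $\kappa\cdot R'<0$, and the claim follows by induction.
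\end{proof}

By the claim, all the models in the MMP are $\theta$-terminal. The composition $Y_1\bir Y^q\bir Y_2$ gives the required diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Take $\theta=0$ and $\bbeta=0$. Then $W$ is admissible, and $K_W$ is not pseudo-effective as $W$ is uniruled. Now apply Remark \ref{r-classical}, Theorem \ref{t-fan}, Corollary \ref{c-rank1} and Proposition \ref{p-link}.
\end{proof}

\subsection{Mori Fiber Spaces are Connected by Links}\label{ss-factor}
\begin{theorem}\label{t-factor}
Let $\F=(X/S)$ and $\F'=(X'/S')$ be Mori fiber spaces in $\PP$. Let $\eta=-\kappa_{X'}+\phi'^*\gamma'$ be a K\"ahler class, where $\phi':X'\to S'$ is the given contraction and $\gamma'\in\K(S')$. Then there are Mori fiber spaces
\[\F=\F_0,\ \F_1,\ \dots,\ \F_k=\F',\qquad\F_j=(X_j/S_j),\]
such that each $X_{j-1}\bir X_j$ is a Sarkisov link and
\[\mu_0\geq\mu_1\geq\dots\geq\mu_k=1.\]
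Here $\mu_j$ is the number such that $\eta_{X_j}+\mu_j\kappa_{X_j}$ is pulled back from $S_j$, and $\eta_{X_j}$ is the transform of $\eta$.
\end{theorem}
\begin{proof}
By Theorem \ref{t-fan}(5) there is an admissible model $q':W\to X'$ with $\F,\F'\in\PP_W$. Put $\omega_1:=q'^*\eta$. As $X'$ is $\theta$-terminal, $\omega_1+\kappa\in C(\F')$. Thus $\omega_1$ lies in $C(\F')-\R_{>0}\kappa$, which is open in $N^1(W)$.

The set $\PP_W$ is countable by local finiteness. So we may choose $\omega_0$ in the chamber $\K_\F$ outside of the following proper subspaces:
\[L(\G)+\R\kappa\quad(\rk\G=2),\qquad L(\G)+\R\kappa+\R\omega_1\quad(\rk\G\geq3),\]
where $\G\in\PP_W$. Put $\omega_t:=(1-t)\omega_0+t\omega_1$. This class is K\"ahler for $0\leq t<1$, and it lies in $\K_{\F'}$ for $0<1-t\ll1$. By the choice of $\omega_0$, for $t<1$ the segment avoids all the cones of codimension $\geq2$, and it crosses every wall that it meets transversally. By local finiteness it crosses finitely many walls, say at the times $t_1<\dots<t_k$. Let $\F_0,\dots,\F_k$ be the Mori fiber spaces of the successive chambers. By Proposition \ref{p-link}, consecutive ones are related by a Sarkisov link.

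The hyperplane $L(\F_j)$ consists of the classes whose pushforward to $X_j$ is pulled back from $S_j$. Define a linear form $\ell_j$ on $N^1(W)$ by the condition $\delta+\ell_j(\delta)\kappa\in L(\F_j)$. Then $\ell_j(\omega_1)=\mu_j$, and $\ell_j$ agrees on $\K_{\F_j}$ with the concave function $\sigma$ of \eqref{e-sigma}. So the affine functions $\ell_{j-1}(\omega_t)$ and $\ell_j(\omega_t)$ agree at $t=t_j$, and the slope of the second is at most the slope of the first. Evaluating at $t=1$, we get $\mu_j\leq\mu_{j-1}$. Finally, $\mu_k=1$ by the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a resolution of $X$, and mark $X'$ by means of the given map $X\bir X'$. Apply Theorem \ref{t-factor} with $\theta=0$ and $\bbeta=0$. All the links are compatible with the markings, so their composition is the given map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
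Let $M$ be a resolution of $Z$, and let $a(D)$ denote the discrepancy of $D$ with respect to $(Z,B+\bbeta)$. Only finitely many exceptional divisors have $a(D)\leq0$, as one sees on a log resolution on which the positive part of the crepant boundary has smooth support (cf. \cite[Proposition 2.36]{KM98}). For each of them choose $\theta(D)\in(-a(D),1)$. Put $\theta(D)=\operatorname{mult}_DB$ for the divisors on $Z$, and $\theta(D)=0$ in all other cases.

Then $Z$ is $\theta$-terminal and $B_Z=B$. An MMP does not decrease discrepancies, and it increases those of the contracted divisors. So its output is $\theta$-terminal, and it is fully $\Q$-factorial by Lemma \ref{l-qfac}. Thus both Mori fiber spaces belong to $\PP$, and Theorem \ref{t-factor} applies.
\end{proof}

\subsection{Relations among Sarkisov Links}\label{ss-relations}
Let $\F$ be a Fano fibration of rank $3$, and choose $W$ with $\F\in\PP_W$. By Lemma \ref{l-star}, the fibrations $\F'\prec\F$ correspond to a partition of $\R^2\setminus\{0\}$ into finitely many rays (rank $2$) and open convex sectors (rank $1$). The two sectors adjacent to a ray are the two Mori fiber spaces of the corresponding link. Going once around the origin, we obtain a closed chain of Sarkisov links in which each $\F'\prec\F$ occurs exactly once. It depends only on $\F$, and we call it the \emph{elementary relation} defined by $\F$.

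Let $\mathcal X$ be the $2$-dimensional cell complex with a vertex for each Mori fiber space in $\PP$, an edge for each Fano fibration of rank $2$, and a $2$-cell for each Fano fibration of rank $3$, attached along its elementary relation.

\begin{theorem}\label{t-homotopy}
Assume that $\PP\neq\emptyset$. Then $\mathcal X$ is simply connected, and the order complex of $\PP$ is contractible.
\end{theorem}
\begin{proof}
By Lemma \ref{l-nerve}, the order complex of each $\PP_W$ is contractible, and that of $\{\F\in\PP_W:\rk\F\leq3\}$ is simply connected. A sphere in the order complex of $\PP$ meets only finitely many simplices. By Theorem \ref{t-fan}(5), it therefore lies in the order complex of some $\PP_W$. So all the homotopy groups vanish, and the order complex of $\PP$ is contractible by Whitehead's theorem.

For the same reason, the order complex of $\{\F\in\PP:\rk\F\leq3\}$ is simply connected. By Proposition \ref{p-link} and the above description of the elementary relations, this complex is the barycentric subdivision of $\mathcal X$.
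\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:relations} and \ref{thm:contractible}]
Take $\theta=0$ and $\bbeta=0$. If $M$ is uniruled, then $\PP\neq\emptyset$ by Theorem \ref{thm:cone}. So Theorem \ref{thm:contractible} follows from Theorem \ref{t-homotopy} and Remark \ref{r-classical}.

A relation is a chain of links whose composition is an isomorphism of Mori fiber spaces. If we mark all of its members by a resolution of the first one, it becomes a closed edge path in $\mathcal X$. Since $\mathcal X$ is simply connected, this path is, up to backtracking, a product of conjugates of boundaries of $2$-cells. This proves Theorem \ref{thm:relations}.
\end{proof}

\appendix
\section{Decompositions of a Convex Cone}\label{s-app}
Let $\K$ be an open convex cone in a finite dimensional real vector space $V$. Suppose that $\K$ is the locally finite disjoint union of non-empty convex cones $\K_\F$, indexed by a poset $\mathcal Q$, and that each $\K_\F$ is open in its span $V_\F$. We assume that:
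\begin{enumerate}
\item[(A)] $\K_\F+\K_{\F'}\subset\K_{\F'}$ whenever $\F'\preceq\F$, and
\item[(B)] the set $\operatorname{St}(\F):=\bigcup_{\F'\preceq\F}\K_{\F'}$ is a neighborhood of $\K_\F$.
\end{enumerate}
Let $\F'\preceq\F$, $\omega_0\in\K_\F$ and $\omega\in\K_{\F'}$. By (A) we have $V_\F\subset V_{\F'}$, and the half-open segment $(\omega_0,\omega]$ lies in $\K_{\F'}$.

\begin{lemma}\label{l-star}
Let $\omega_0\in\K_\F$. Then there are only finitely many $\F'\preceq\F$, and $V/V_\F$ is the disjoint union of non-empty convex cones $\Sigma_{\F'}$, $\F'\preceq\F$. Each $\Sigma_{\F'}$ is open in $V_{\F'}/V_\F$, and $\Sigma_\F=\{0\}$. Near $\omega_0$, the cone $\K_{\F'}$ coincides with the preimage of $\Sigma_{\F'}$.
\end{lemma}
\begin{proof}
Each $\K_{\F'}$ with $\F'\preceq\F$ has $\omega_0$ in its closure, so there are finitely many of them. Put $\tilde\Sigma_{\F'}:=\R_{>0}(\K_{\F'}-\omega_0)$. This is a convex cone, open in $V_{\F'}$. A vector $v$ lies in it if and only if $\omega_0+\eps v\in\K_{\F'}$ for all $0<\eps\ll1$. By (B) these cones partition $V$, and $\K_{\F'}=\omega_0+\tilde\Sigma_{\F'}$ near $\omega_0$. If $v\in\tilde\Sigma_{\F'}$ and $u\in V_\F$, then by (A)
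\[\omega_0+\eps(v+u)=\tfrac12(\omega_0+2\eps v)+\tfrac12(\omega_0+2\eps u)\in\K_{\F'}\]
for $0<\eps\ll1$. Hence $\tilde\Sigma_{\F'}$ is the preimage of a cone $\Sigma_{\F'}\subset V/V_\F$.
\end{proof}

\begin{lemma}\label{l-nerve}
The order complex of $\mathcal Q$ is contractible. The order complex of $\mathcal Q':=\{\F\in\mathcal Q:\operatorname{codim}V_\F\leq2\}$ is simply connected.
\end{lemma}
\begin{proof}
Give $\mathcal Q$ the topology with basis $O_\F:=\{\F':\F'\preceq\F\}$. We use two theorems of McCord \cite[Theorems 2 and 6]{McC66}. First, a poset with this topology is weakly homotopy equivalent to its order complex. Second, a continuous map is a weak homotopy equivalence if it is one over each member of a basis of the target.

Let $\pi:\K\to\mathcal Q$ send $\K_\F$ to $\F$. By (B), $\pi^{-1}(O_\F)=\operatorname{St}(\F)$ is open, so $\pi$ is continuous. This set is star-shaped about any point of $\K_\F$, and $O_\F$ is contractible since it has a largest element. Therefore $\pi$ is a weak homotopy equivalence. As $\K$ is convex, the first claim follows.

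The subset $\mathcal Q'$ is open, and by the same argument it is weakly equivalent to $\pi^{-1}(\mathcal Q')$. This open set is obtained from the convex set $\K$ by removing a locally finite union of subsets of linear subspaces of codimension $\geq3$. By general position, it is simply connected.
\end{proof}

\end{document}
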